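\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\ML}{\operatorname{ML}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}

\begin{document}

\title{A local union bound for the lonely runner problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lonely runner conjecture asserts that for every set $V$ of $n$ positive integers there is a time $t$ with $\|vt\|\geq 1/(n+1)$ for all $v\in V$. The union bound gives about half of this distance. We show that for distances of order $1/n$ the union bound only needs to be checked on speeds of comparable size, and that size may be measured with any absolute value on $\mathbb Q$. It follows that a counterexample, or a case of equality, must have almost half of its speeds within a bounded ratio of one another. For every large prime $p$, it must also have almost half of its speeds with the same $p$-adic valuation. We further prove that the distance $c/\sqrt{nM}$ is attained whenever no dyadic range contains more than $M$ speeds. The main tool is the variance estimate behind the quantitative Duffin--Schaeffer theorem.
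\end{abstract}

\maketitle

\section{Introduction and main results}

The lonely runner problem goes back to the work of Wills \cite{wills} on Diophantine approximation and of Cusick \cite{cusick} on view obstruction. Write $\|x\|$ for the distance from $x$ to the nearest integer. For a set $V$ of $n$ positive integers, called speeds, put
$$
\ML(V)=\max_{t\in\mathbb R}\ \min_{v\in V}\|vt\|.
$$
The conjecture is that $\ML(V)\geq 1/(n+1)$, and equality holds for $V=\{1,\dots,n\}$. Each inequality $\|vt\|<\delta$ excludes a proportion $2\delta$ of all times, so the union bound shows that
\begin{equation}\label{union}
2\delta n<1\quad\Longrightarrow\quad \ML(V)>\delta .
\end{equation}
The lower order terms in the resulting estimate $\ML(V)\geq 1/(2n)$ have been improved by several authors, including Tao \cite{tao} and Bedert \cite{bedert}. We refer to the survey \cite{survey} for the history of the problem and its connections with graph theory and geometry.\\

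Much more is known when the speeds $v_1<\dots<v_n$ are spread over many scales. Following results for lacunary sequences by Katznelson \cite{katz} and by Ruzsa, Tuza and Voigt \cite{rtv}, Peres and Schlag \cite{ps} proved that
\begin{equation}\label{psbound}
\ML(V)\geq\frac{1}{240M\log_2M}\qquad\text{if $M\geq 4$ and $v_{j+M}>2v_j$ for all $j$.}
\end{equation}
This confirms the conjecture when every dyadic interval contains at most $cn/\log n$ speeds. By the same method Dubickas \cite{dub} verified it for large $n$ when $v_{j+1}/v_j\geq 1+33(\log n)/n$, and Czerwi\'nski \cite{cz} refined his result.

The logarithms have a simple cause. A speed $v$ excludes intervals of length $2\delta/v$, which repeat with period $1/v$. Two individual speeds therefore act independently once their ratio exceeds $1/\delta$. For $\delta$ of order $1/n$ this is a separation of about $\log n$ dyadic scales.\\

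In this paper we show that a bounded separation is enough if the speeds are treated in large groups, and that the separation may be $p$-adic as well as real. Let $w$ be a place of $\mathbb Q$, that is, $w=\infty$ or $w=p$ for a prime $p$. As usual $|v|_\infty=v$, and $|v|_p=p^{-a}$ if $p^a$ is the largest power of $p$ dividing $v$. For $R\geq1$ define
$$
M_w(V,R)=\max_{x>0}\ \#\{v\in V:\ x\leq |v|_w\leq Rx\}.
$$
Throughout, $\PP$ denotes Lebesgue measure on $\TT=\mathbb R/\mathbb Z$. Our main result allows $n$ in \eqref{union} to be replaced by this local count.

\begin{thm}\label{th1}
For every $A\geq1$ and $\varepsilon\in(0,1/2]$ there are constants $R\geq 2$ and $c_0>0$ with the following property. Let $V$ be a set of $n$ positive integers and let $0<\delta\leq A/n$. Suppose that for some place $w$
\begin{equation}\label{local}
2\delta\,M_w(V,R)\leq1-\varepsilon .
\end{equation}
Then
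$$
\PP\big(t\in\TT:\ \|vt\|\geq\delta\text{ for all }v\in V\big)\geq c_0,
$$
and in particular $\ML(V)>\delta$.
\end{thm}

The constants depend neither on $n$ nor on $w$. The choice $\delta=1/(n+1)$ gives a structure theorem for counterexamples and for cases of equality in the conjecture.

\begin{cor}\label{cor2}
For every $\varepsilon\in(0,1/4]$ there is a constant $R$ such that every set $V$ of $n$ positive integers with $\ML(V)\leq1/(n+1)$ satisfies
$$
M_w(V,R)>\Big(\frac12-\varepsilon\Big)(n+1)\qquad\text{for every place $w$.}
$$
Thus some interval $[x,Rx]$ contains more than $(\frac12-\varepsilon)(n+1)$ speeds, and for each prime $p>R$ more than $(\frac12-\varepsilon)(n+1)$ speeds have the same $p$-adic valuation.
\end{cor}

The following examples indicate the scope of these statements. In the first three, $R$ is the constant of Corollary \ref{cor2} for $\varepsilon=1/6$.\\

\begin{itemize}
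\item Let $V=V_1\cup V_2\cup V_3$, where each part has $n/3$ elements and $\min V_{i+1}>R\max V_i$. Then $\ML(V)>1/(n+1)$, whatever the three parts are. They may, for instance, be intervals of consecutive integers, and the gaps between them need not grow with $n$.\\

\item Let $p>R$ be a prime and let $V=V_1\cup pV_2\cup p^2V_3$, where each $V_i$ consists of $n/3$ integers not divisible by $p$. Again $\ML(V)>1/(n+1)$. Here all speeds may have the same order of magnitude. The familiar device of shifting $t$ by multiples of $1/p$, applied to one speed at a time, would require $p$ to be at least of order $n$.\\

\item Suppose that $n\geq2$ and $v_{j+1}/v_j\geq1+C/n$ for all $j$, where $C=R^{100}$. Since $\log(1+C/n)\geq n^{-1}\log(1+C)$, we have $M_\infty(V,R)\leq1+\lfloor n/100\rfloor\leq(n+1)/3$, and the conjecture holds for $V$. So the logarithm in the condition of Dubickas is not needed.\\

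\item Let $V$ consist of $1,\dots,m$ and of $n-m$ further speeds whose $w$-absolute values are very far from these and from each other. Then $M_w(V,R)\leq m$, while $\ML(V)\leq1/(m+1)$. Hence the right-hand side of \eqref{local} cannot be replaced by $2$. Theorem \ref{th1} is therefore optimal up to a factor of $2$, the same factor which separates the union bound from the conjecture.\\
\end{itemize}

We do not prove the conjecture itself. If the right-hand side of \eqref{local} could be replaced by $2-\varepsilon$ for every $\varepsilon>0$, then $\ML(V)\geq 1/n$ would follow up to an arbitrarily small relative error, for all $V$. Our argument also uses that the excluded intervals are centred at rational numbers, so it does not apply to runners with arbitrary starting points.\\

The proof of Theorem \ref{th1} gives $R=\exp(\varepsilon^{-O(A)})$. If the constant in \eqref{local} is not important, one can work with dyadic ranges and obtain a polynomial dependence.

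\begin{thm}\label{th3}
There is an absolute constant $c>0$ with the following property. Let $V$ be a set of $n$ positive integers, let $w$ be any place, and put $M=M_w(V,2)$. Then for $0<\delta\leq c/\sqrt{nM}$ we have
$$
\PP\big(t\in\TT:\ \|vt\|\geq\delta\text{ for all }v\in V\big)\geq2^{-20\delta n-1}.
$$
In particular $\ML(V)>c/\sqrt{nM}$.
\end{thm}

For $w=\infty$ this improves on \eqref{psbound} as soon as $n/M$ is small compared with $(\log M)^2$. It can also be read as an inverse theorem: if $\ML(V)\leq A/n$, then at every place some dyadic range contains at least $c^2n/A^2$ speeds. There is a corresponding statement for the distance graph $G(V)$, in which two integers are adjacent when the absolute value of their difference lies in $V$. Greedy colouring gives $\chi(G(V))\leq n+1$. The next corollary shows that linear growth in $n$ requires concentration at all places.

\begin{cor}\label{cor4}
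For every set $V$ of $n$ positive integers and every place $w$,
$$
\chi(G(V))\ll\sqrt{n\,M_w(V,2)},
$$
with an absolute implied constant.
\end{cor}

The proofs rest on a second moment estimate for the excluded intervals of a whole group of speeds. If these intervals are counted with multiplicity, the variance is a GCD sum, and such sums lose a factor that grows with $n$ (see G\'al \cite{gal}). We therefore keep only the longest interval around each rational number, as in Catlin's problem \cite{catlin}. The remaining intervals form a system of Duffin--Schaeffer type. Building on the theorem of Koukoulopoulos and Maynard \cite{km}, a uniform variance bound for such systems was proved by Aistleitner, Borda and Hauke \cite{abh} and sharpened by Koukoulopoulos, Maynard and Yang \cite{kmy}. For Theorem \ref{th1} we combine it with a decomposition into long and short blocks, a classical device for lacunary sums (see for example \cite{afhm}). For Theorem \ref{th3} we combine it with a recursion of the kind used by Peres and Schlag \cite{ps}.

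\section{Proofs}

Fix $\delta\in(0,1/2]$. For a finite set $W$ of positive integers write
$$
B(W)=\{t\in\TT:\ \|vt\|<\delta\text{ for some }v\in W\},\qquad S(W)=\TT\setminus B(W),\qquad m(W)=2\delta\,\#W.
$$
We call $m(W)$ the mass of $W$. The union bound says that $\PP(B(W))\leq m(W)$. Implied constants in this section are absolute.

The only external result we need is the following special case of the variance estimate \cite[Theorem 2]{kmy}. Let $\psi:\mathbb N\to[0,1/2]$ have finite support, and put
$$
N_\psi(t)=\#\Big\{\frac aq\in\mathbb Q:\ \gcd(a,q)=1,\ \Big|t-\frac aq\Big|<\frac{\psi(q)}q\Big\},\qquad
\Psi=\int_0^1N_\psi(t)\,\mathrm dt=\sum_q\frac{2\varphi(q)\psi(q)}q .
$$
Then, uniformly in $\psi$,
\begin{equation}\label{kmy}
\int_0^1\big(N_\psi(t)-\Psi\big)^2\,\mathrm dt\ll(1+\Psi)^{3/2}.
\end{equation}
(In \cite{kmy} the exponent $3/2$ is replaced by any number greater than $1$.)\\

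Suppose that $q$ divides some element of $W$. Let $v(q)$ be the smallest such element, and put $\rho_q=\delta/v(q)$. For all other $q$ put $\rho_q=0$. If $\|vt\|<\delta$, then $t$ is within $\delta/v$ of a reduced fraction $a/q$ with $q\mid v$, and $\delta/v\leq\rho_q$. Hence
\begin{equation}\label{cover}
B(W)\subset\bigcup_{\gcd(a,q)=1}\Big(\frac aq-\rho_q,\ \frac aq+\rho_q\Big)\pmod1 .
\end{equation}
We now stretch each of these arcs by a factor $K$ and give it weight $1/K$. This leads to the $1$-periodic function
$$
G_{W,K}(t)=\frac1K\,\#\Big\{\frac aq\in\mathbb Q:\ \gcd(a,q)=1,\ \Big|t-\frac aq\Big|<K\rho_q\Big\}.
$$

\begin{lem}\label{lem5}
Let $m(W)\leq1$ and $1\leq K\leq1/(2\delta)$. Then for every measurable $E\subset\TT$,
$$
\int_EG_{W,K}(t)\,\mathrm dt\leq m(W)\,\PP(E)+O(K^{-1/4}).
$$
\end{lem}

\begin{proof}
We have $G_{W,K}=N_\psi/K$, where $\psi(q)=qK\rho_q\leq K\delta\leq1/2$. Since $\sum_{q\mid v}\varphi(q)=v$,
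$$
\Psi=K\sum_q2\varphi(q)\rho_q\leq K\sum_{v\in W}\sum_{q\mid v}\frac{2\varphi(q)\delta}v=K\,m(W)\leq K .
$$
Thus the mean of $G_{W,K}$ is at most $m(W)$. By \eqref{kmy}, its standard deviation is $O(K^{3/4}/K)$. The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

The next lemma says that the union bound for a group of speeds remains valid inside the set left over by smaller speeds. The essential point is that the error term depends on the masses of the two groups and on their separation, and not on their cardinalities.

\begin{lem}\label{lem6}
There is an absolute constant $C_1$ with the following property. Let $w$ be a place and let $Q\geq2$. Let $U$ and $W$ be finite sets of positive integers such that $m(W)\leq1$ and $|v|_w\geq Q|u|_w$ for all $u\in U$ and $v\in W$. Then
$$
\PP\big(S(U)\cap B(W)\big)\leq m(W)\,\PP(S(U))+C_1\big(1+m(U)\big)Q^{-1/5}.
$$
\end{lem}

\begin{proof}
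We may assume that $U$ and $W$ are non-empty, and we write $S=S(U)$.\\

\emph{The real place.} Put
$$
K=\min\Big(Q^{4/5},\frac1{2\delta}\Big),\qquad h=\frac{2K\delta}{\min W}.
$$
Let $S^-$ be the set of points whose closed $h$-neighbourhood lies in $S$. The set $B(U)$ is a union of at most $\#U\cdot\max U$ arcs, so
\begin{equation}\label{erode}
\PP(S\setminus S^-)\leq2h\,\#U\max U\leq\frac{2K\,m(U)}Q\leq2m(U)Q^{-1/5}.
\end{equation}
Let $I$ be an arc of radius $\rho\leq\delta/\min W$, and let $KI$ be the concentric arc of radius $K\rho$. If $I$ meets $S^-$, then $KI\subset S$, because $(K+1)\rho\leq h$. So for every such arc, whether it meets $S^-$ or not,
\begin{equation}\label{stretch}
\PP(S^-\cap I)\leq\frac1K\,\PP(S\cap KI).
\end{equation}

Suppose first that $K=Q^{4/5}$. We sum \eqref{stretch} over the arcs in \eqref{cover} and apply Lemma \ref{lem5}. This gives
$$
\PP\big(S^-\cap B(W)\big)\leq\int_SG_{W,K}(t)\,\mathrm dt\leq m(W)\,\PP(S)+O(Q^{-1/5}).
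$$
Suppose next that $K=1/(2\delta)$. In this case we sum \eqref{stretch} over the $v$ arcs which make up $B(\{v\})$, for each $v\in W$. For fixed $v$ the stretched arcs have length $1/v$ and tile the circle. Therefore
$$
\PP\big(S^-\cap B(W)\big)\leq\frac{\#W}K\,\PP(S)=m(W)\,\PP(S).
$$
In both cases the assertion follows on adding \eqref{erode}.\\

\emph{The $p$-adic places.} Let $p^b$ be the largest power of $p$ dividing all elements of $U$. Then $S=\{t:p^bt\in S_0\}$ for a set $S_0$ with $\PP(S_0)=\PP(S)$. Split $W$ into classes $W_a$ according to the $p$-adic valuation $a$. Consider a non-empty class. Write $W_a=p^aW'$ and $K=p^{b-a}$, so that $K\geq Q$ and the elements of $W'$ are coprime to $K$. Multiplication by $p^a$ preserves $\PP$, and hence
\begin{equation}\label{fibre}
\PP\big(S\cap B(W_a)\big)=\int_{S_0}F(s)\,\mathrm ds,\qquad\text{where}\quad F(s)=\frac1K\sum_{j=0}^{K-1}\mathbf 1_{B(W')}\Big(\frac{s+j}K\Big).
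\end{equation}
We claim that
\begin{equation}\label{class}
\PP\big(S\cap B(W_a)\big)\leq m(W_a)\,\PP(S)+O(K^{-1/4}).
\end{equation}

Suppose first that $K\leq1/(2\delta)$, and let $\rho_q$ be the radii belonging to $W'$. By \eqref{cover}, $KF(s)$ is at most the number of triples $(q,r,j)$ with $r\in\mathbb Z$, $\gcd(r,q)=1$, $0\leq j<K$ and
$$
\Big|s-\frac{Kr-jq}q\Big|<K\rho_q .
$$
Every $q$ with $\rho_q>0$ is coprime to $K$. For such $q$, the map $(r,j)\mapsto Kr-jq$ is a bijection from these pairs onto the integers coprime to $q$. Thus $F\leq G_{W',K}$, and \eqref{class} follows from Lemma \ref{lem5}.

Suppose next that $K>1/(2\delta)$, and put $N=\#W'$. Since $m(W')\leq1$, we have $N<K$. Let $f$ be the indicator function of $\{t:\|t\|<\delta\}$, and bound $\mathbf 1_{B(W')}(t)$ by $\sum_{v\in W'}f(vt)$. As $\gcd(v,K)=1$, averaging over $j$ retains only the Fourier coefficients of $f$ at multiples of $K$. So, almost everywhere,
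$$
F(s)\leq m(W')+\sum_{v\in W'}\sum_{k\neq0}\widehat f(Kk)\,e^{2\pi ikvs},\qquad|\widehat f(Kk)|\leq\frac1{\pi K|k|},
$$
where the series converges in $L^2$. For each fixed $k\neq 0$, the sum of the exponentials over $v$ has $L^2$ norm $\sqrt N$. The terms with $|k|\leq N$ therefore have total norm $O(K^{-1}\sqrt N\log(2N))$. For each fixed $v$, the terms with $|k|>N$ have norm $O(K^{-1}N^{-1/2})$. Altogether the double sum has norm
$$
\ll\frac{\sqrt N\log(2N)}K\ll K^{-1/4}.
$$
Now \eqref{class} follows from \eqref{fibre} and the Cauchy--Schwarz inequality.

Finally, the values of $K$ belonging to different classes are distinct powers of $p$, all of them at least $Q$. Summing \eqref{class} over $a$ thus produces a total error of $O(Q^{-1/4})$, uniformly in $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Put $J_0=8A+1$ and $c_0=\varepsilon^{J_0}/2$. Choose $Q\geq2$, and then an integer $L\geq2$, such that
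\begin{equation}\label{param}
J_0\,C_1(1+2A)\,Q^{-1/5}\leq\frac{\varepsilon^{J_0}}4,\qquad\frac{2A}L\leq\frac{\varepsilon^{J_0}}4 .
\end{equation}
Let $R=Q^L$. Note that \eqref{local} implies $\delta<1/2$, and that $m(V)\leq2A$.

Divide $V$ into the classes
$$
\Gamma_i=\{v\in V:\ Q^i\leq|v|_w<Q^{i+1}\},\qquad i\in\mathbb Z .
$$
There is a residue $r$ modulo $L$ such that the union $V'$ of the classes with $i\equiv r\pmod L$ satisfies
\begin{equation}\label{short}
m(V')\leq\frac{2A}L .
\end{equation}
These classes are the short blocks. They serve only to separate the other speeds, and we will remove their excluded set at the end by the ordinary union bound.

The remaining classes form runs of $L-1$ consecutive classes. By \eqref{local}, each run has mass at most $1-\varepsilon$. We go through the runs in increasing order of $|\cdot|_w$ and merge them into long blocks $V_1,\dots,V_J$, starting a new block only when the mass of the current one would otherwise exceed $1-\varepsilon$. Any two consecutive long blocks then have total mass greater than $1-\varepsilon\geq1/2$. Hence $J\leq J_0$. Also, at least one short block (possibly empty) lies between any two runs, so
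$$
|v|_w\geq Q|u|_w\qquad\text{for }u\in V_i,\ v\in V_j,\ i<j .
$$

Put $s_j=\PP(S(V_1\cup\dots\cup V_j))$, with $s_0=1$, and put $E=C_1(1+2A)Q^{-1/5}$. Lemma \ref{lem6}, applied with $U=V_1\cup\dots\cup V_{j-1}$ and $W=V_j$, gives
$$
s_j\geq\big(1-m(V_j)\big)s_{j-1}-E\geq\varepsilon s_{j-1}-E .
$$
By induction, $s_J\geq\varepsilon^J-JE$. Together with \eqref{param} and \eqref{short} this yields
$$
\PP(S(V))\geq s_J-m(V')\geq\varepsilon^{J_0}-\frac{\varepsilon^{J_0}}4-\frac{\varepsilon^{J_0}}4=c_0 .
$$
Only finitely many $t\in\TT$ satisfy $\min_{v\in V}\|vt\|=\delta$, so $\ML(V)>\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Apply Theorem \ref{th1} with $A=1$, with $2\varepsilon$ in place of $\varepsilon$, and with $\delta=1/(n+1)$. If $M_w(V,R)\leq(\frac12-\varepsilon)(n+1)$ for some $w$, then \eqref{local} holds and $\ML(V)>1/(n+1)$, contrary to the assumption. For $p>R$, an interval $[x,Rx]$ contains at most one integer power of $p$. This gives the last assertion.
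\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
This time we discard no speeds. Instead, each block serves as the gap between its two neighbours. Assume that $c\leq1/80$, and put $\kappa=2\delta M$. Since $M\leq n$, we have
\begin{equation}\label{kappa}
\kappa\leq2c\leq\frac1{40},\qquad m(V)=\frac{4\delta^2nM}\kappa\leq\frac{4c^2}\kappa .
\end{equation}
Each dyadic class $\{v\in V:2^i\leq|v|_w<2^{i+1}\}$ has mass at most $\kappa$. Merge consecutive classes, in increasing order, into blocks $V_1,\dots,V_J$, starting a new block only when the mass of the current one would otherwise exceed $1/8$. Every block except the last then has mass greater than $1/8-\kappa\geq1/10$, and so it consists of at least $1/(10\kappa)$ dyadic classes. It follows that
\begin{equation}\label{J}
J\leq10\,m(V)+1=20\delta n+1,
\end{equation}
and that with $Q=2^{1/(10\kappa)}$ we have
$$
|v|_w\geq Q|u|_w\qquad\text{for }u\in V_1\cup\dots\cup V_{j-1},\ v\in V_{j+1},\ 1\leq j<J .
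$$

Let $S_j=S(V_1\cup\dots\cup V_j)$ and $s_j=\PP(S_j)$, with $S_0=\TT$. Since $S_j\subset S_{j-1}$, Lemma \ref{lem6} gives, for $1\leq j<J$,
\begin{equation}\label{rec}
s_{j+1}\geq s_j-\PP\big(S_{j-1}\cap B(V_{j+1})\big)\geq s_j-\frac{s_{j-1}}8-E,\qquad E=C_1\big(1+m(V)\big)2^{-1/(50\kappa)} .
\end{equation}
By \eqref{kappa} and \eqref{J} we have $J\leq1+1/(100\kappa)$, and therefore
$$
2^{J+2}E\leq8C_1\Big(1+\frac1\kappa\Big)2^{-1/(100\kappa)} .
$$
As $\kappa\leq2c$, we can fix $c$ so small that the right-hand side is at most $1$. Thus $E\leq2^{-J-2}$.

We show by induction that $s_j\geq s_{j-1}/2$ for $1\leq j\leq J$. For $j=1$ this is the union bound. Suppose that it holds up to some $j<J$. Then $s_{j-1}\leq2s_j$ and $s_j\geq2^{-j}\geq4E$. So \eqref{rec} gives
$$
s_{j+1}\geq s_j-\frac{s_j}4-\frac{s_j}4=\frac{s_j}2 .
$$
Hence $\PP(S(V))=s_J\geq2^{-J}\geq2^{-20\delta n-1}$. The strict inequality for $\ML(V)$ follows as in the proof of Theorem \ref{th1}.
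\end{proof}

\begin{proof}[Proof of Corollary \ref{cor4}]
We use the colouring of Katznelson \cite{katz}. Choose $t$ with $\|vt\|\geq\ML(V)$ for all $v\in V$, and put $k=\lceil1/\ML(V)\rceil$. Give $x\in\mathbb Z$ the colour $\lfloor k\{xt\}\rfloor$. If $x$ and $y$ have the same colour, then $\|(x-y)t\|<1/k\leq\ML(V)$, so $|x-y|\notin V$. Thus $\chi(G(V))\leq k$, and the claim follows from Theorem \ref{th3}.
\end{proof}

\end{document}
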